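# Stability Intervals and the Number of Factors: Consistency, Failure, and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The penalty in an information criterion for the number of factors is determined only up to a multiplicative constant. Hallin and Liška (2007) proposed to choose that constant from the "second stability interval" over nested subsamples, and Alessi et al. (2010) extended the rule to static models. The rule is widely used, but its justification is heuristic. We give a condition on the subsamples that is sufficient for consistency and, in the usual asymptotic regimes, necessary. With a Bartlett window of width of order $\sqrt T$ and the customary penalties, the rule is consistent if and only if the shortest subsample is a vanishing fraction of the sample. In static models, the smallest subsample must have size $n^{o(1)}$. Designs that retain a fixed fraction of the panel are therefore inconsistent. In dynamic models, they fail even with one factor and independent Gaussian errors, because spectral leakage creates a stability interval at the number of static factors. For static models with spherical errors, we locate a transition from failure to consistency when about $n^{1/3}$ series are deleted. A modified rule is consistent for every admissible design.

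*JEL Classification:* C32, C38, C52.

*Keywords:* Dynamic factor models, information criteria, penalty calibration, spectral leakage.

## 1 Introduction

A factor analysis of $n$ time series observed at $T$ dates starts with a decision on the number of factors. Estimated shocks, impulse responses, and forecasts all depend on that decision.

Consistent information criteria were obtained by Bai and Ng (2002) for static factors, and by Hallin and Liška (2007) for the generalized dynamic factor model of Forni et al. (2000). Such results continue to be extended, for instance to long memory by Ammon et al. (2026). Other methods rely on a vector autoregression for the static factors (Amengual and Watson, 2007; Bai and Ng, 2007), on eigenvalue spacings (Onatski, 2009, 2010), or on eigenvalue ratios (Ahn and Horenstein, 2013; Avarucci et al., 2022).

If a penalty $p$ yields a consistent criterion, so does $cp$ for every fixed $c>0$. In a given sample, however, varying $c$ moves the estimate from the largest permitted value down to zero. Hallin and Liška (2007) therefore compute the estimate on several nested subsamples and record the intervals of $c$ on which all subsamples agree. The first such interval returns the upper bound and is discarded. The second supplies the answer. Alessi et al. (2010) apply this device to the Bai–Ng criteria.

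The existing consistency theorems concern a fixed $c$, whereas the rule selects $c$ from the data. It requires that *no* stability interval occur between the first one and the correct one. To our knowledge, this has been supported only by informal arguments and simulations.

This paper determines when it is true. The answer depends on one index $\Delta$, which measures how much the ratio of noise to penalty varies across subsamples. Consistency holds if $\Delta\to\infty$, and fails in the usual regimes otherwise. Subsamples of comparable size have bounded $\Delta$. The theorems for fixed $c$ are not affected.

Section 2 introduces the model and describes its sample eigenvalues. Section 3 defines the rule and contains the main results. Section 4 gives the correction, and Section 5 concludes. All proofs are in the Appendix.

### Notation

We write $\lambda_k(A)$ for the $k$-th largest eigenvalue of a Hermitian matrix. The operator and Frobenius norms are $\|A\|$ and $\|A\|_F$. The transpose and conjugate transpose are $A'$ and $A^*$. Positive constants $\delta$ and $C$ may depend on the model and change from line to line. The relation $x\asymp y$ means $\delta\le x/y\le C$.

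A statement indexed by $(n,T)$ holds *eventually* if, almost surely, it holds for all pairs with $\min(n,T)$ sufficiently large.

## 2 Factor models and their sample eigenvalues

### 2.1 Model and assumptions

Consider
$$
X_{it}=\chi_{it}+\xi_{it},\qquad \chi_{it}=\sum_{k\ge0}b_{ik}'u_{t-k},\qquad i\ge1,\ t\in\mathbb Z,
$$
where $u_t$ has dimension $q\ge0$. The corresponding $n\times T$ matrices are $X=\chi+\Xi$.

**Assumption (M).**

1. We have $\|b_{ik}\|\le\beta_k$ for all $i$, where $\sum_k(1+k)\beta_k<\infty$.
2. The $u_t$ are identically distributed. Each $\xi_{it}$ is an $L^2$-convergent linear combination of variables $\eta_1,\eta_2,\ldots$. The $\eta$'s and all coordinates of the $u_t$'s are mutually independent and uniformly sub-Gaussian, with mean zero and variance one.
3. The covariance matrix of any finite collection of the $\xi_{it}$ has its eigenvalues in $[\sigma_-^2,\sigma_+^2]$, where $0<\sigma_-\le\sigma_+<\infty$.

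Part 3 permits serial and cross-sectional correlation. For stationary errors, it says that the idiosyncratic dynamic eigenvalues are bounded above and away from zero.

Let $B_n(\theta)$ be the $n\times q$ matrix with rows $\sum_kb_{ik}'e^{-\mathrm ik\theta}$. The next two assumptions express pervasiveness in the dynamic and the static sense.

**Assumption (P).** If $q\ge1$, then $\liminf_n\inf_\theta\lambda_q(B_n(\theta)^*B_n(\theta))/n>0$.

**Assumption (R).** We have $(\chi_{1t},\ldots,\chi_{nt})'=\Lambda_nF_t$, where $F_t=\sum_{k\ge0}A_ku_{t-k}$ has dimension $r$, $\sum_k\|A_k\|<\infty$, and $\operatorname{Cov}(F_t)=I_r$. If $r\ge1$, there is $a>0$ such that $\lambda_r(\Lambda_n'\Lambda_n)\ge an$ for large $n$.

Let $M=M_T$ be an integer bandwidth. We treat two problems together and call the target $q^*$.

- **Dynamic case.** Assumptions (M) and (P) hold, $M\to\infty$, $M=O(\sqrt T)$, and $q^*=q$.
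- **Static case.** Assumptions (M) and (R) hold, $M=1$, and $q^*=r$.

Throughout, $K>q^*$ is a fixed upper bound on the number of factors.

### 2.2 Noise and leakage

Define the $T\times T$ matrix
$$
W(\theta)_{st}=(1-|s-t|/M)_+\,e^{-\mathrm i(s-t)\theta}.
$$
Up to an immaterial factor $2\pi$, the Bartlett estimator of the spectral density is $XW(\theta)X'/T$. For $M=1$, it is the sample covariance matrix. With $\theta_l=2\pi l/(2M+1)$, put
$$
\mu_k=\frac1{2M+1}\sum_{|l|\le M}\frac{\lambda_k(XW(\theta_l)X')}{nT},\qquad V_k=\sum_{i>k}\mu_i .
$$
Let $\bar v=\mathrm E\|\Xi\|_F^2/(nT)\in[\sigma_-^2,\sigma_+^2]$, and set
$$
\nu=\frac1n+\frac MT,\qquad
\rho=\begin{cases}\nu+1/M&\text{in the dynamic case,}\\ \nu&\text{in the static case.}\end{cases}
$$

**Lemma 1.** *In either case, eventually:*

1. *$V_0\le C$, and $\mu_{q^*}\ge\delta$ if $q^*\ge1$;*
2. *$\delta\nu\le\mu_K\le\mu_{q^*+1}\le C\rho$, where $\rho$ can be replaced by $\nu$ if $q^*=0$;*
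3. *$V_k=\bar v+o(1)$ for $q^*\le k\le K$.*

The term $1/M$ is due to leakage across frequencies. The next lemma shows that it is attained whenever there are more static than dynamic factors.

**Lemma 2.** *In the dynamic case, suppose that (R) also holds, with $r\ge1$. There is $C_0$, depending only on $\sigma_+$ and the sub-Gaussian bound, such that eventually*
$$
\mu_{r+1}\le C_0\nu,\qquad\text{and}\qquad \mu_r\ge\frac a{12M}\quad\text{whenever } a\ge12C_0M\nu .
$$

Leakage is a classical phenomenon in spectral analysis. The effect of smoothing on dynamic eigenvalues also arises in Avarucci et al. (2022).

## 3 The stability rule and its consistency

### 3.1 Summary of the procedure

A *design* is a finite collection of pairs $(n_j,T_j)$ with $n_j\le n$ and $T_j\le T$, including $(n,T)$. Subsample $j$ consists of the first $n_j$ series at the first $T_j$ dates. The number of subsamples may grow with the sample. A subscript $j$ indicates that a quantity is computed on subsample $j$. In particular, $M_j=M_{T_j}$ and $p_j=p(n_j,T_j)>0$.

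*(i)* Choose the loss $L(k)=V_k$ or the loss $L(k)=\log V_k$. Every result below holds for both.

*(ii)* For $c>0$, let $\hat q_j(c)$ be the smallest minimiser of $L_j(k)+ckp_j$ over $0\le k\le K$.

*(iii)* Form the stability intervals
$$
I_k=\{c>0:\hat q_j(c)=k\text{ for all }j\}.
$$

*(iv)* As $c$ increases from zero, the first interval is $I_K$. Return the value on the second:
$$
\hat q=\max\{k<K:I_k\ne\varnothing\}.
$$

The estimator is well defined because $I_0$ contains all large $c$. Limits are taken along a sequence of samples and designs satisfying the following condition.

**Assumption (D).** We have $\min_j\min(n_j,T_j)\to\infty$, $\max_jp_j\to0$, and $\max_j\rho_j/p_j\to0$.

**Lemma 3.** *Each subsample has thresholds $s_{1,j}\ge\cdots\ge s_{K,j}$ such that $\hat q_j(c)\ge k$ if and only if $cp_j<s_{k,j}$. Eventually:*

1. *$\delta\le s_{q^*}\le s_1\le C$ if $q^*\ge1$;*
2. *for $q^*<k\le K$, we have $s_k=\mu_k$ for the first loss and $s_k=(1+o(1))\mu_k/\bar v$ for the second.*

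For $1\le k<K$, the interval $I_k$ is thus nonempty exactly when
$$
\omega_k:=\frac{\min_j s_{k,j}/p_j}{\max_j s_{k+1,j}/p_j}>1. \tag{3.1}
$$
In that event, $\omega_k$ is the ratio of its endpoints.

### 3.2 A necessary and sufficient condition

Define
$$
\Delta=\frac{\max_j\nu_j/p_j}{\min_j\rho_j/p_j}.
$$
This index depends only on the design, the bandwidth, and the penalty. Rescaling the penalty leaves it unchanged.

**Proposition 1.** *Let (D) hold.*

*(a) If $\Delta\to\infty$, then for every model in either case, almost surely, $\hat q=q^*$ in all sufficiently large samples.*

*(b) Suppose that one of the following holds:*

- *(b1) we are in the dynamic case and $\max_jM_j\rho_j=O(1)$;*
- *(b2) $\max_jn_j\rho_j=O(1)$.*

*If $\Delta$ is bounded along a subsequence, then for every $q^*$ with $1\le q^*\le K-2$ there is a stationary Gaussian model for which, almost surely, $\hat q>q^*$ in all sufficiently large samples of that subsequence. The model can be chosen so that $\omega_{q^*+1}$ exceeds any prescribed constant there.*

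*Hence, under (b1) or (b2) and for $K\ge3$, the rule is consistent for all models if and only if $\Delta\to\infty$.*

In the dynamic case, (b1) means $M_j=O(n_j)$ and (b2) means $n_j=O(M_j)$, uniformly in $j$. In the static case, (b2) means $n_j=O(T_j)$. Each counterexample is a single fixed model.

To apply the proposition, write $m_*=\min\{n,M^2,(T/M)^{1/2}\}$. The penalties of Hallin and Liška (2007) are
$$
\{M^{-2}+(M/T)^{1/2}+n^{-1}\}\log m_*,\qquad m_*^{-1/2},\qquad m_*^{-1}\log m_* . \tag{3.2}
$$
The three standard penalties of Bai and Ng (2002) all satisfy
$$
p(n,T)\asymp(n^{-1}+T^{-1})\log\min(n,T). \tag{3.3}
$$

**Corollary 1.** *Let $K\ge3$ and $\min_j\min(n_j,T_j)\to\infty$.*

*(a) In the dynamic case, let $M_T\asymp\sqrt T$ and $n_j\ge\delta\sqrt{T_j}$, and use any penalty in (3.2). The rule is consistent for all models if and only if*
$$
\min_jT_j/T\to0 .
$$

*(b) In the static case, let $n_j\le CT_j$, and use any penalty satisfying (3.3). The rule is consistent for all models if and only if*
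$$
\min_j\log n_j/\log n\to0 .
$$

In setting (a), subsampling the cross-section alone is never enough. In setting (b), even a subsample of $\sqrt n$ series is too large.

**Remark 1** (Grids). We study the rule over all $c>0$, which is the version that does not depend on the scale of the penalty. By Lemmas 1 and 3, any fixed finite grid of positive values eventually lies inside $I_{q^*}$. Such a grid gives the right answer for the same reason as a fixed $c$, but it no longer displays the first stability interval. If a geometric grid is extended down until it reaches $I_K$, the failure persists, since the spurious interval can be made wider than any given mesh ratio.

### 3.3 Static factors create a stability interval

The failure in the dynamic case is not confined to specially constructed examples. Put
$$
\Theta=\Big(\max_j\nu_j/p_j\Big)\Big(\max_jM_jp_j\Big),\qquad C_1=13\,C_0\,\sigma_+^2/\sigma_-^2 .
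$$

**Proposition 2.** *In the dynamic case, let (R) and (D) hold with $q<r<K$. Almost surely, in all sufficiently large samples for which $a>C_1\Theta$,*
$$
\omega_r\ge\frac a{C_1\Theta},\qquad\text{and therefore}\qquad\hat q\ge r .
$$

Suppose that $n_j$, $T_j$, $M_j$, and $p_j$ stay within constant factors of their full-sample values. Then $\Theta\asymp M/n+M^2/T$. If $M=o(\min(n,\sqrt T))$, the rule overestimates in *every* model satisfying (R) with $q<r<K$. If $M\asymp\sqrt T$ and $M=O(n)$, it does so whenever the factors are sufficiently strong.

For example, let $X_{it}=Au_t+\xi_{it}$ for odd $i$ and $X_{it}=Au_{t-1}+\xi_{it}$ for even $i$, with all variables independent standard normal. There is one dynamic factor, yet $\hat q\ge2$ in large samples once $A$ is large enough.

### 3.4 Spherical errors

A design that fails over the whole class may still work for particular models. For cross-sectional subsampling of the type used by Alessi et al. (2010), spherical errors give a sharp transition.

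**Proposition 3.** *In the static case, let the $\xi_{it}$ and the coordinates of the $F_t$ be independent standard normal. Let the rows of $\Lambda_n$ be bounded and i.i.d., independent of these variables, with nonsingular second moment. Suppose that $T/n\to\gamma\in(0,\infty)\setminus\{1\}$. Use the penalty*
$$
p(n,T)=\frac{n+T}{nT}\log\frac{nT}{n+T}
$$
*and the design $(n-m,T),(n-m+1,T),\ldots,(n,T)$, where $1\le m\le n/2$.*

*(a) If $m/n^{1/3}\to\infty$, then $\mathrm P(\hat q=r)\to1$.*

*(b) If $m/n^{1/3}\to0$ and $K\ge2r+2$, then $\mathrm P(\hat q>r)\to1$.*

**Remark 2** (Simulation evidence). Deleting up to a fixed fraction of the series is consistent in this model, but not over the class, by Corollary 1(b). Large-sample simulations with spherical errors therefore do not reveal that failure.

## 4 A rule that is consistent for every design

Proposition 1(a) gives one remedy: add a subsample small enough to make $\Delta$ diverge. A second remedy keeps the design and changes the choice of interval. Set
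$$
\ell=\Big\{\big(\max_jp_j\big)\big(\max_j\rho_j/p_j\big)\Big\}^{-1/2},\qquad
\tilde q=\min\{1\le k<K:\omega_k\ge\ell\},
$$
with $\tilde q=0$ if the set is empty.

This rule reads the bounded stability intervals from right to left and stops at the first that is long on a logarithmic scale. It is unchanged by rescaling the penalty or the data. It is related to the eigenvalue-ratio method of Ahn and Horenstein (2013).

**Proposition 4.** *Under (D), for every model in either case, almost surely, $\tilde q=q^*$ in all sufficiently large samples.*

## 5 Conclusions

The second stability interval identifies the number of factors when the subsamples differ enough for their spurious thresholds to be incompatible. In the usual regimes, this requirement is exactly $\Delta\to\infty$. Subsamples of comparable size do not meet it. They can agree on eigenvalues produced by leakage, by locally correlated errors, or by random gaps at the spectral edge.

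Several cases are not covered. We have used the Bartlett window with $M=O(\sqrt T)$, and sub-Gaussian observations without preliminary centring or standardisation. Necessity is not claimed for designs satisfying neither (b1) nor (b2). The results are asymptotic and do not rank the two remedies in finite samples.

## A Technical Appendix

### A.1 Preliminary bounds

We use three published results.

**Quadratic forms.** Let $z$ be a finite vector of linear combinations of the independent variables in (M), with $\operatorname{Cov}(z)\preceq\sigma^2I$. For Hermitian $A$ and $x>0$,
$$
\mathrm P(|z'Az-\mathrm Ez'Az|>x)\le2\exp\Big\{-\delta\min\Big(\frac{x^2}{\|A\|_F^2},\frac x{\|A\|}\Big)\Big\}, \tag{A1}
$$
where $\delta$ depends only on $\sigma$ and the sub-Gaussian bound. This is Theorem 1.1 of Rudelson and Vershynin (2013), applied to $G'(\operatorname{Re}A)G$, where $G$ is the coefficient matrix of $z$ and $\|G\|\le\sigma$. Infinite combinations follow by truncation.

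**Nets.** The unit sphere of $\mathbb C^d$ has a subset $\mathcal N$ of at most $9^{2d}$ points such that
$$
\|H\|\le2\max_{v\in\mathcal N}|v^*Hv| \tag{A2}
$$
for every Hermitian $H$ (Vershynin, 2012, Lemmas 5.2 and 5.4, applied in $\mathbb R^{2d}$).

**Wishart edge.** Let $G$ be $n\times T$ with independent standard normal entries, and let $T/n\to\gamma\in(0,\infty)$. For fixed $h$, the vector
$$
\Big(n^{-1/3}\{\lambda_k(GG')-(\sqrt n+\sqrt T)^2\}\Big)_{k\le h} \tag{A3}
$$
converges in law to a positive multiple of a joint Tracy–Widom vector, whose coordinates are almost surely distinct (Johnstone, 2001; Soshnikov, 2002).

We also use the classical overlapping-segment form of the Bartlett estimator. For $1-M\le s\le T-1$, let $J_s=\{s+1,\ldots,s+M\}\cap\{1,\ldots,T\}$ and
$$
D_{ts}=M^{-1/2}e^{-\mathrm it\theta}\,\mathbb I(t\in J_s).
$$
Counting the segments that contain two given dates gives $W=DD^*$. Moreover,
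$$
\operatorname{tr}W=T,\qquad\|W\|\le M,\qquad\tfrac23M(T-M)\le\|W\|_F^2\le MT. \tag{A4}
$$
The lower bound uses $\sum_{|h|<M}(1-|h|/M)^2=(2M^2+1)/(3M)$. Finally, the average of $W(\theta_l)$ over $|l|\le M$ is $I_T$.

**Lemma A1.** *Under (M), with $M=O(\sqrt T)$, the following hold eventually, uniformly over the frequencies $\theta_l$.*

*(a) $\|\Xi D\|^2\le C_0(T+nM)$, where $C_0$ depends only on $\sigma_+$ and the sub-Gaussian bound.*

*(b) $\|\Xi\|_F^2/(nT)=\bar v+o(1)$.*

*(c) Let $Y$ collect $T$ observations of a process of fixed dimension that is linear in the variables of (M). If the covariance matrix of its entries has norm bounded in $T$, then $\|YWY'-\mathrm E\,YWY'\|=o(T)$.*

*(d) $\lambda_K(XWX')\ge\delta(T+nM)$.*

*Proof.* (a) For a unit vector $v$, the variable $v^*\Xi W\Xi'v$ is a quadratic form in the entries of $\Xi$. Its matrix is positive semidefinite, with trace $T$, norm at most $M$, and squared Frobenius norm at most $MT$. Its mean is at most $\sigma_+^2T$.

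Apply (A1) with $x=y(T+nM)$, where $y\ge1$ and $\delta y\ge1+2\log9$. Take a union over the net and the frequencies. By (A2), the bound with $C_0=2(\sigma_+^2+y)$ fails with probability at most
$$
2(2M+1)e^{-(n+T/M)} .
$$
Since $M=O(\sqrt T)$, this is summable over $(n,T)$, and the Borel–Cantelli lemma applies.

(b) By (A1), a deviation larger than $\varepsilon\in(0,1)$ has probability at most $2e^{-\delta\varepsilon^2nT}$, which is summable.

(c) The net has fixed size. A deviation larger than $\varepsilon T$ at some frequency therefore has probability at most $CMe^{-\delta\varepsilon^2T/M}$, which is summable in $T$.

(d) Let $Y$ consist of the first $K$ rows of $X$. The covariance matrix of its entries lies between $\sigma_-^2I$ and $\{\sigma_+^2+K(\sum_k\beta_k)^2\}I$. Thus $\mathrm E\,YWY'\succeq\sigma_-^2TI_K$. Part (c) and interlacing give $\lambda_K(XWX')\ge\sigma_-^2T/2$. This proves (d) when $nM\le T$.

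Now let $nM>T$. We have $\|W\|_F^2\le KM^2+T\lambda_K(W)$, so (A4) gives $\lambda_K(W)\ge M/2$ for large $T$. Hence $W\succeq(M/2)QQ^*$ for a deterministic $T\times K$ matrix $Q$ with orthonormal columns.

Let $P$ be the projector onto the orthogonal complement of the range of $\chi Q$. It is independent of $\Xi$ and has rank at least $n-K$. Since $PXQ=P\Xi Q$,
$$
\lambda_K(XWX')\ge\frac M2\lambda_K(Q^*X'XQ)\ge\frac M2\lambda_K(H),\qquad H=Q^*\Xi'P\,\Xi Q .
$$
Given $\chi$, and for a unit vector $v$, the quadratic form $v^*Hv$ has a positive semidefinite matrix of norm one and trace $\operatorname{rank}P$. Its mean is at least $\sigma_-^2(n-K)$. By (A1) and (A2), for large $n$ we have $\lambda_K(H)\ge\sigma_-^2n/2$ at all frequencies, except with probability $CMe^{-\delta n}$. Because $n>T/M$, this is at most $CMe^{-\delta(n+T/M)/2}$, which is summable. $\square$

### A.2 Proofs of Lemmas 1, 2, and 3

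**Proof of Lemma 1.** Consider first the dynamic case. Put $U=(u_1,\ldots,u_T)$ and define $R$ by
$$
XD=B_n(\theta)UD+R+\Xi D. \tag{A5}
$$
Then
$$
\sqrt M\,R_{is}=\sum_kb_{ik}'e^{-\mathrm ik\theta}\Big(\sum_{t\in J_s-k}-\sum_{t\in J_s}\Big)u_te^{-\mathrm it\theta}.
$$
Shifting an interval by one date adds one term and removes one term. If $J_s=\{t_1,\ldots,t_2\}$, it follows that
$$
\sqrt M\,|R_{is}|\le Z_{t_1-1}+Z_{t_2},\qquad Z_t=\sum_{h\ge0}\Big(\sum_{k>h}\beta_k\Big)\|u_{t-h}\| .
$$
Summing over $i$ and $s$ gives
$$
M\|R\|_F^2\le2n\Big\{2\sum_{t=1}^{T-1}Z_t^2+M(Z_0^2+Z_T^2)\Big\}.
$$
The process $Z_t$ is stationary and ergodic with finite fourth moment. Almost surely, the sum is $O(T)$ and $Z_T^2=o(\sqrt T)$. Consequently, eventually and uniformly in $\theta$,
$$
\|R\|_F^2\le CnT/M. \tag{A6}
$$

The first term of (A5) has rank at most $q^*$. By (P) and Lemma A1(c) applied to $U$, its $q^*$-th singular value is at least $\delta\sqrt{nT}$. In the static case, the same statements hold with first term $\chi D$ and $R=0$, by (R) and the ergodic theorem.

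In both cases, Lemma A1(a) and (A6) give $\|R+\Xi D\|^2\le CnT\rho=o(nT)$. Weyl's inequalities yield $\mu_{q^*}\ge\delta$ and $\mu_{q^*+1}\le C\rho$. If $q^*=0$, then $R=0$ and the upper bound is $C_0\nu$. The lower bound on $\mu_K$ is Lemma A1(d).

Next, $V_0=\|X\|_F^2/(nT)$. This is bounded by Lemma A1(b) and the ergodic theorem, since $|\chi_{it}|\le\sum_k\beta_k\|u_{t-k}\|$ for every $i$.

Finally, let $d_k(\theta)$ be the Frobenius distance from $XD$ to the matrices of rank at most $k$. For $q^*\le k\le K$, (A5) gives
$$
\|\Xi D\|_F-\sqrt{K+q^*}\,\|\Xi D\|-\|R\|_F\le d_k(\theta)\le\|\Xi D\|_F+\|R\|_F .
$$
Thus $d_k(\theta_l)=\|\Xi D\|_F+o(\sqrt{nT})$ uniformly in $l$. The frequency averages of $d_k^2$ and $\|\Xi D\|_F^2$ are $nTV_k$ and $\|\Xi\|_F^2$, respectively. Part 3 follows from Lemma A1(b). $\square$

**Proof of Lemma 2.** Since $\operatorname{rank}\chi\le r$, Lemma A1(a) gives $\mu_{r+1}\le C_0\nu$.

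Put $F=(F_1,\ldots,F_T)$ and $\hat\Gamma_h=T^{-1}\sum_{t=1}^{T-h}F_{t+h}F_t'$. Almost surely, $\hat\Gamma_0\to I_r$. Also $\mathrm E\hat\Gamma_M\to0$, because $M\to\infty$. Each entry of $T\hat\Gamma_M$ is a quadratic form in $F$ with norm at most one and squared Frobenius norm at most $T$. By (A1) and the Borel–Cantelli lemma, $\hat\Gamma_M\to0$ almost surely.

For a unit vector $v\in\mathbb C^r$, let $y_t=v^*F_t\,\mathbb I(1\le t\le T)$ and $z_s=\sum_{t=s+1}^{s+M}y_te^{-\mathrm it\theta}$ for $s\in\mathbb Z$. Then
$$
z_s-z_{s-1}=e^{-\mathrm is\theta}(y_{s+M}e^{-\mathrm iM\theta}-y_s),
$$
and so
$$
4M\,v^*FWF'v=4\sum_s|z_s|^2\ge\sum_s|z_s-z_{s-1}|^2\ge2T\{\lambda_r(\hat\Gamma_0)-\|\hat\Gamma_M\|\}.
$$
Eventually, therefore, $\lambda_r(FWF')\ge T/(3M)$ at all frequencies. By (R), Weyl's inequality, and Lemma A1(a),
$$
\Big\{\frac{\lambda_r(XW(\theta_l)X')}{nT}\Big\}^{1/2}\ge\Big(\frac a{3M}\Big)^{1/2}-(C_0\nu)^{1/2}.
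$$
If $a\ge12C_0M\nu$, the right side is at least $\{a/(12M)\}^{1/2}$. Square and average over $l$. $\square$

**Proof of Lemma 3.** The smallest minimiser of $L(k)+xk$ is a nonincreasing, right-continuous function of $x>0$. This gives the thresholds.

Put $g_k=L(k-1)-L(k)$. If $x<\min_{h\le k}g_h$, the criterion decreases strictly up to $k$. If $x\ge\max_{k\le h\le K}g_h$, it is nondecreasing from $k-1$ onwards. Hence
$$
\min_{h\le k}g_h\le s_k\le\max_{k\le h\le K}g_h . \tag{A7}
$$

For the first loss, $g_k=\mu_k$ is nonincreasing, so $s_k=\mu_k$, and Lemma 1 gives part 1. For the second loss, $g_k=\log(1+\mu_k/V_k)$. By Lemma 1, this lies in $[\delta,C]$ for $k\le q^*$. For $q^*<k\le K$, it equals $(1+o(1))\mu_k/\bar v$ and tends to zero. Both parts now follow from (A7). $\square$

### A.3 Proofs of Propositions 1 and 2 and Corollary 1

By (D), the conclusions of Lemmas 1–3 hold almost surely for all subsamples simultaneously, once the sample is large enough. We begin with Proposition 2, which is used for Proposition 1.

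**Proof of Proposition 2.** We have $M_j\nu_j\le\Theta$ for every $j$. If $a>C_1\Theta$, Lemma 2 therefore gives
$$
\mu_{r,j}\ge a/(12M_j),\qquad\mu_{r+1,j}\le C_0\nu_j .
$$
Since $q<r<K$, part 2 of Lemma 3 applies to both indices. Using $\bar v_j\in[\sigma_-^2,\sigma_+^2]$, we obtain for either loss
$$
\omega_r\ge(1+o(1))\frac{\sigma_-^2}{\sigma_+^2}\,\frac a{12C_0\Theta}\ge\frac a{C_1\Theta}>1 .
$$
Thus $I_r$ is nonempty and $\hat q\ge r$. $\square$

**Proof of Proposition 1.** (a) For $q^*<k<K$, Lemmas 1 and 3 give $s_{k,j}\le C\rho_j$ and $s_{k+1,j}\ge\delta\nu_j$. Hence $\omega_k\le C/\Delta\to0$, and $I_k$ is empty. If $q^*\ge1$, the same lemmas give
$$
\omega_{q^*}\ge\frac\delta{(\max_jp_j)(\max_j\rho_j/p_j)}\to\infty, \tag{A8}
$$
so $I_{q^*}$ is nonempty. The interval $I_0$ is always nonempty. Therefore $\hat q=q^*$.

(b) Write $q=q^*$, and work along a subsequence on which $\Delta$ is bounded.

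*Under (b1).* Take $r=q+1$ and
$$
F_t=(u_{1t},\ldots,u_{qt},u_{1,t-1})' .
$$
Let the rows of $\Lambda_n$ run cyclically through $A$ times the $r$ coordinate vectors. Let all $u_{ht}$ and $\xi_{it}$ be independent standard normal.

The matrix $B_n^*B_n$ is diagonal, with entries at least $A^2\lfloor n/r\rfloor$. Thus (M), (P), and (R) hold, with $a=A^2/(2r)$. The constant $C_1$ does not depend on $A$, and $\Theta\le\Delta\max_jM_j\rho_j$ is bounded. By Proposition 2, $\omega_{q+1}$ exceeds any prescribed constant if $A$ is fixed sufficiently large.

*Under (b2).* Let $\chi_{it}$ run cyclically in $i$ through $u_{1t},\ldots,u_{qt}$. Fix a multiple $N$ of $2q$. Put $e_i=1$ for $i\le N/2$ and $e_i=-1$ for $N/2<i\le N$. Define
$$
\xi_{it}=\begin{cases}(\eta_{it}+e_i\zeta_t)/\sqrt2,&i\le N,\\ \eta_{it},&i>N,\end{cases}
$$
where all $u_{ht}$, $\eta_{it}$, and $\zeta_t$ are independent standard normal. Assumptions (M), (P), and (R) hold, with $r=q$ and $\bar v=1$.

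The matrix $X$ is the sum of a matrix of rank at most $q+1$ and a matrix of independent Gaussian entries with variances at most one. Applying Lemma A1(a) to the latter gives
$$
\mu_{q+2}\le C_0\nu,
$$
with $C_0$ independent of $N$.

The first $N$ series are i.i.d. over time, and $e$ is orthogonal to the columns of $\Lambda_N$. Their covariance matrix is
$$
\Lambda_N\Lambda_N'+ee'/2+I_N/2,
$$
which has $q+1$ eigenvalues of size at least $N/(2q)$. Lemma A1(c) and interlacing give, eventually,
$$
\mu_{q+1}\ge N/(4qn).
$$
By Lemma 3,
$$
\omega_{q+1}\ge\frac{(1+o(1))N}{4qC_0\,\Delta\max_jn_j\rho_j}.
$$
This exceeds any prescribed constant if $N$ is fixed sufficiently large.

In both constructions, $I_{q+1}$ is nonempty and $q+1<K$. Hence $\hat q>q$. $\square$

**Proof of Corollary 1.** (a) Uniformly in $j$, we have $\nu_j\asymp\rho_j\asymp T_j^{-1/2}$ and $m_{*,j}\asymp T_j^{1/4}$. The first and third penalties are of order $T_j^{-1/4}\log T_j$, and the second is of order $T_j^{-1/8}$. Thus (D) and (b1) hold. With $T_0=\min_jT_j$, we obtain, respectively,
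$$
\Delta\asymp(T/T_0)^{1/4}\frac{\log T}{\log T_0}\qquad\text{and}\qquad\Delta\asymp(T/T_0)^{3/8}.
$$
Each diverges exactly when $T/T_0$ does.

(b) Conditions (D) and (b2) hold, and $\nu_j/p_j=\rho_j/p_j\asymp1/\log n_j$. Hence $\Delta\asymp\log n/\min_j\log n_j$. $\square$

### A.4 Proof of Proposition 3

Assumptions (M) and (R) hold conditionally on almost every sequence of loadings, and (D) holds. For $r\le k\le K$, best low-rank approximation gives, in each subsample,
$$
\|\Xi\|_F^2-(K+r)\|\Xi\|^2\le n_jTV_{k,j}\le\|\Xi\|_F^2 .
$$
By (A1) and a union bound over at most $n$ subsamples, $\|\Xi\|_F^2/(n_jT)=1+O_{\rm P}(n^{-3/4})$ uniformly in $j$. Lemma A1(a) gives $\|\Xi\|^2=O(n)$. Thus $V_{k,j}=1+O_{\rm P}(n^{-3/4})$. Since $\mu_{k,j}=O(1/n)$ for $k>r$, (A7) yields, for either loss and uniformly in $j$,
$$
s_{k,j}=\mu_{k,j}\{1+O_{\rm P}(n^{-3/4})\},\qquad r<k\le K. \tag{A9}
$$

(a) Define
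$$
f(x)=\log\frac{(x^{-1/2}+T^{-1/2})^2}{p(x,T)} .
$$
Uniformly for $n-\sqrt n\le x\le n$,
$$
xf'(x)=\frac{\sqrt x}{\sqrt x+\sqrt T}-\frac x{x+T}+O(1/\log n)\to\frac1{1+\sqrt\gamma}-\frac1{1+\gamma}\ne0 .
$$
With $m'=\min(m,\lfloor\sqrt n\rfloor)$, it follows that $n^{2/3}|f(n)-f(n-m')|\to\infty$.

For $k>r$, Weyl's inequalities give
$$
\lambda_{k+r}(\Xi\Xi')\le\lambda_k(XX')\le\lambda_{k-r}(\Xi\Xi').
$$
Apply (A3) and (A9) to the two subsamples with $n_j\in\{n,n-m'\}$. We obtain
$$
\log(s_{k,j}/p_j)=f(n_j)+O_{\rm P}(n^{-2/3}),\qquad r<k\le K .
$$
With probability tending to one, all these thresholds for one subsample exceed all those for the other. By (3.1), $I_k$ is then empty for $r<k<K$. The interval $I_r$ is nonempty by (A8), or trivially if $r=0$. Hence $\mathrm P(\hat q=r)\to1$.

(b) Write $\lambda_k=\lambda_k(XX')$ for the full sample. The nonzero eigenvalues are almost surely simple. Let $\Pi$ project onto the first $K$ eigenvectors, and put $\varepsilon=\sum_{i>n-m}\Pi_{ii}$. The rows of $X$ are exchangeable, so
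$$
\mathrm E\varepsilon=mK/n=o(n^{-2/3}).
$$

For $k\le K$, let $Q_k$ contain the first $k$ eigenvectors, so that $XX'\succeq\lambda_kQ_kQ_k'$. Deleting at most the last $m$ rows of $Q_k$ leaves a matrix whose squared singular values are at least $1-\varepsilon$. Together with interlacing, this shows that the $k$-th eigenvalue of every subsample lies in $[(1-\varepsilon)\lambda_k,\lambda_k]$.

Moreover, $n_jp_j=np(n,T)\{1+O(m/n)\}$. By (A9), uniformly in $j$ and in $r<k\le K$,
$$
\frac{s_{k,j}}{p_j}=\frac{\lambda_k}{nTp(n,T)}\{1+o_{\rm P}(n^{-2/3})\}. \tag{A10}
$$

It remains to find a gap. Compress $XX'$ to a subspace of dimension $n-r$ orthogonal to the columns of $\Lambda_n$, chosen as a function of $\Lambda_n$. The result is $GG'$, where $G$ is an $(n-r)\times T$ standard Gaussian matrix. Interlacing gives
$$
\lambda_{r+1}-\lambda_{2r+2}\ge\lambda_{r+1}(GG')-\lambda_{r+2}(GG').
$$
By (A3), the right side divided by $n^{1/3}$ converges in law to an almost surely positive variable. Also $\lambda_{r+1}\le\|\Xi\|^2=O(n)$. Hence
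$$
n^{2/3}\max_{r+1\le k\le2r+1}(\lambda_k/\lambda_{k+1}-1)
$$
is bounded away from zero in probability. By (A10), with probability tending to one, $\omega_k>1$ for some $k$ in this range. Since $r<k<K$, we conclude that $\mathrm P(\hat q>r)\to1$. $\square$

### A.5 Proof of Proposition 4

Assumption (D) gives $\ell\to\infty$. By (3.1), $\omega_k\le s_{k,j}/s_{k+1,j}$ for every $j$.

If $q^*\ge1$, Lemma 3 gives $\omega_k\le C<\ell$ for $1\le k<q^*$. The bound (A8), which uses only (D), gives $\omega_{q^*}\ge\delta\ell^2\ge\ell$. Hence $\tilde q=q^*$.

If $q^*=0$, Lemmas 1 and 3 give $s_{1,j}\asymp s_{K,j}\asymp\nu_j$. All the $\omega_k$ are then bounded, and $\tilde q=0$. $\square$
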